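\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\pol}{\operatorname{pol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[The Bicycle Conjecture for non-singular forms]%
{Adler's Bicycle Conjecture\\ for non-singular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a non-singular complex form of degree at least $3$, and let
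$G$ be its group of unitary symmetries. We prove that the invariants
of $G$ are spanned by the polynomials obtained from $1$ by repeatedly
multiplying by $f$ and applying the adjoint differential operator.
More generally, Adler's Bicycle Conjecture holds for every set of
forms containing $f$, or containing one of Adler's cubic invariants
for $\SL_2(\F_q)$. We also determine the reducing subspaces of
multiplication by $f$ on the Bergman, Hardy and Drury--Arveson spaces,
and show that the invariants of any finite linear group in the Weyl
algebra are generated by two elements.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\begin{defn}
Let $n \ge 2$ and $\OO = \C[x_1, \ldots, x_n]$. For $f \in \OO$ put
$f^* = \bar f(\partial_1, \ldots, \partial_n)$, where the bar
conjugates the coefficients. Let $S \subset \OO$ be a set of forms.
\begin{enumerate}
\item The {\em bicycle} $B(S)$ is the smallest subalgebra of $\OO$
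  that contains $S$, and contains $f^*(h)$ whenever it contains $f$
  and $h$.
\item The {\em symmetry group} $G(S)$ consists of the unitary matrices
  $\sigma$ with $f \circ \sigma = f$ for all $f \in S$.
\end{enumerate}
\end{defn}

The operator $f^*$ is adjoint to multiplication by $f$ for the Fischer
inner product, in which the monomials $x^\alpha/\sqrt{\alpha!}$ are
orthonormal. Unitary substitutions preserve this inner product, so
every element of $B(S)$ is an invariant of $G(S)$. Bicycles were
introduced by Adler \cite{A2}. In the unitary setting, which is the
only one we consider, his {\em Bicycle Conjecture} predicts that if
$G(S)$ is finite then
\begin{equation}
\label{bicycle}
B(S) = \OO^{G(S)}.
\end{equation}
The appeal of this statement is that a ring of invariants may need a
great many generators, even when the group is determined by a single
form of small degree. Adler points out that the conjecture is false in
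general. He nevertheless derives from it specific conjectures for the
Weil representations of $\SL_2(\F_q)$ and
$\operatorname{Sp}_{2r}(\F_p)$, with generators constructed from an
invariant $3$-tensor. The problem is therefore to decide for which
sets $S$ the equality~(\ref{bicycle}) holds.

The closest general result we know is due to Mendes and Radeschi
\cite{MR1}, \cite{MR2}. They study subalgebras of ${\mathbb R}[x_1,
\ldots, x_n]$ that contain $\sum x_i^2$ and are stable under the
Laplacian, and show that those of transcendence degree $n$ are the
rings of invariants of finite orthogonal groups. This does not say
when a given form generates an algebra of transcendence degree $n$.
We give a condition on the singularities of the form that forces this
to happen, and we do not need an invariant quadric.

\begin{defn}
Let $f \in \OO$ be a form of degree $d \ge 2$. Its {\em polar degree}
$\pol(f)$ is the degree of the rational self-map of $\PP^{n-1}$
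defined by $\nabla f$, taken to be $0$ if this map is not dominant. We
call $f$ {\em mild} if $d \ge 3$ and $\pol(f) > (d-1)^{n-2}$.
\end{defn}

\begin{lem}
\label{lem:mild}
Suppose $d \ge 3$ and the hypersurface $\{f=0\} \subset \PP^{n-1}$ has
only isolated singularities. Then $f$ is mild if and only if the sum
$\mu$ of their Milnor numbers is less than $(d-2)(d-1)^{n-2}$. In
particular non-singular forms of degree at least $3$ are mild.
\end{lem}
\begin{proof}
This follows from the formula $\pol(f) = (d-1)^{n-1} - \mu$; see
\cite{DP}.
\end{proof}

Let $R(S)$ be the algebra of operators on $\OO$ generated by the
multiplications by $f \in S$ and their adjoints $f^*$. All our
algebras are over $\C$ and contain $1$.

\begin{thm}
\label{mainthm}
Let $S$ be a set of forms, at least one of which is mild. Then
$G=G(S)$ is finite, and the following hold.
\begin{enumerate}
\item $R(S) \cdot 1 = B(S) = \OO^G$.
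\item The linear maps $\OO \to \OO$ commuting with $R(S)$ are the
  linear combinations of elements of $G$.
\item If $Y$ is an irreducible representation of $G$ then the space of
  covariants $(\OO \otimes Y)^G$ is generated as an $R(S)$-module by
  any one of its non-zero homogeneous elements.
\end{enumerate}
\end{thm}

Part (i) is stronger than~(\ref{bicycle}), since only the original
forms are used to multiply and to differentiate.

We prove Theorem~\ref{mainthm} in Sections~\ref{sec:grad}
to~\ref{sec:inv}. The main step is Proposition~\ref{prop:indep}, which
produces $n$ algebraically independent invariants by iterating a
gradient map. Section~\ref{sec:ex} contains examples, two of which
show the need for the hypothesis. In Section~\ref{sec:weyl} we reduce
to two the number of generators in a theorem of Wallach \cite{Wa} and
Levasseur and Stafford \cite{LS} on invariant differential operators.
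In Section~\ref{sec:red} we find the reducing subspaces of
multiplication by a mild form on the standard Hilbert spaces of the
ball. Finally in Section~\ref{sec:adler} we prove~(\ref{bicycle}) for
Adler's $3$-tensor for all $q>3$ for which it is a cubic form. We do
not settle his conjectures for the remaining $q$, or for
$\operatorname{Sp}_{2r}(\F_p)$.

\section{Gradient maps}
\label{sec:grad}

We write $\C(x)$ for the field of fractions of $\OO$. The first lemma
is the classical inversion formula for the Legendre transform.

\begin{lem}
\label{lem:legendre}
Let $f$ be a form of degree $d \ge 2$ with $\pol(f) > 0$. Then $\C(x)$
is generated by $f$ and its first partial derivatives, and
\[ [\C(x) : \C(\nabla f)] = (d-1)\pol(f). \]
\end{lem}
\begin{proof}
A general fibre of $\nabla f : \C^n \to \C^n$ consists of $d-1$ points
on each of $\pol(f)$ lines through the origin. This gives the degree.
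In particular the $\xi_i = \partial_i f$ are a transcendence basis for
$\C(x)$. The derivations $\partial/\partial \xi_i$ extend uniquely to
each field between $\C(\xi)$ and $\C(x)$, and so preserve $\C(\xi,f)$.
Differentiating Euler's identity $\sum x_i \xi_i = d \cdot f$ gives
$\sum x_i \, {\rm d}\xi_i = (d-1) \, {\rm d} f$. Therefore
$x_i = (d-1) \, \partial f/\partial \xi_i$ belongs to $\C(\xi,f)$.
\end{proof}

\begin{lem}
\label{lem:bezout}
Let $\C \subset L \subset \C(x)$ be a field with transcendence basis
$a_1, \ldots, a_r \in \OO$. Then $[L : \C(a_1, \ldots, a_r)] \le \prod
\deg a_i$.
\end{lem}
\begin{proof}
Extend $a = (a_1, \ldots, a_r)$ to a transcendence basis $(a,\ell)$
for $\C(x)$ by adding $n-r$ linear forms. These are algebraically
independent over $L$, and so
\[ [L : \C(a)] = [L(\ell) : \C(a,\ell)] \le [\C(x) : \C(a,\ell)]. \]
The right hand side counts the points in a general fibre of $(a,\ell):
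\C^n \to \C^n$. By B\'ezout's theorem it is at most $\prod \deg a_i$.
\end{proof}

We now compare two rates of growth under iteration. Such comparisons
are familiar from the theory of dynamical degrees \cite{DN}, but the
last lemma is all we need.

\begin{prop}
\label{prop:indep}
Let $f$ and $g$ be forms in $n$ variables of degrees $d,e \ge 2$. Put
$m = (d-1)(e-1)$ and $F = \nabla g \circ \nabla f$, and suppose that
\begin{equation}
\label{ineq}
\pol(f) \pol(g) > m^{n-2}.
\end{equation}
Then there are $n$ algebraically independent forms among
\begin{equation}
\label{iterates}
f \circ F^k, \qquad g \circ \nabla f \circ F^k \qquad (k \ge 0),
\end{equation}
where $F^k$ is the $k$th iterate of $F$.
\end{prop}
\begin{proof}
Let $L$ be the field generated by the forms~(\ref{iterates}), and
choose a transcendence basis $a_1, \ldots, a_r$ from among them. The
map $F$ is dominant and is given by forms of degree $m$. So $\phi : u
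\mapsto u \circ F$ is an injective endomorphism of $K = \C(x)$ with
$\phi(L) \subset L$. By Lemma~\ref{lem:legendre},
\[ \delta := [K : \phi(K)] = m \pol(f) \pol(g) > m^{n-1}. \]
The same lemma, applied first to $f$ and then to $g$, shows that
\[ K = \C(f, \nabla f) = \C(f, \, g \circ \nabla f, \, F). \]
Thus $K$ is the compositum $L \cdot \phi(K)$. By induction $K = L
\cdot \phi^k(K)$ for all $k \ge 1$.

The forms $\phi^k(a_1), \ldots, \phi^k(a_r)$ are again a transcendence
basis for $L$. Let $L_k \subset L \cap \phi^k(K)$ be the field they
generate. A basis for $L$ over $L_k$ spans $K = L \cdot \phi^k(K)$
over $\phi^k(K)$. Hence by Lemma~\ref{lem:bezout}
\[ \delta^k = [K : \phi^k(K)] \le [L : L_k]
   \le m^{kr} \textstyle\prod \deg a_i. \]
Letting $k \to \infty$ gives $m^{n-1} < \delta \le m^r$, and so $r=n$.
\end{proof}

\section{Full algebras of operators}
\label{sec:full}

Let $\DD$ be the Weyl algebra, generated by $x_1, \ldots, x_n$ and
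$\partial_1, \ldots, \partial_n$. To a subalgebra $R \subset \DD$ we
attach the commutative algebras
\[ A = R \cap \OO \quad \text{ and } \quad
   A' = \{ b \in \C[\xi_1, \ldots, \xi_n] : b(\partial) \in R \}. \]
We write $\hat a$ for the leading form of a non-zero polynomial $a$,
that is, its homogeneous part of highest degree.

\begin{lem}
\label{lem:comm}
Let $a \in A$ and $b \in A'$ be non-constant. Then $\hat b \circ
\nabla a \in A$ and $\hat a \circ \nabla b \in A'$. Moreover $R$
contains an operator
\[ \textstyle\sum_j (\partial \hat b/\partial \xi_j)(\nabla a) \,
   \partial_j + u \quad \text{ with } u \in \OO. \]
\end{lem}
\begin{proof}
Taking the commutator with $a$ lowers the order of an operator, and
acts on its symbol by $\sum_j (\partial_j a) \, \partial/\partial
\xi_j$. Let $k = \deg b$. Starting from $b(\partial)$, after $k-1$
steps we obtain $(k-1)!$ times an operator of the form displayed, and
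after $k$ steps we obtain
\begin{equation}
\label{kfold}
[ \cdots [[b(\partial),a],a], \ldots, a] = k! \; \hat b \circ \nabla a.
\end{equation}
For $\hat a \circ \nabla b$ we apply this to the image of $R$ under
the anti-automorphism of $\DD$ that exchanges $x_i$ and $\partial_i$.
\end{proof}

\begin{defn}
The algebra $R$ is {\em full} if each of $A$ and $A'$ contains $n$
elements whose leading forms are algebraically independent.
\end{defn}

\begin{lem}
\label{lem:full}
Suppose there are $f \in A$ and $g \in A'$, of degrees at least $2$,
whose leading forms satisfy~(\ref{ineq}). Then $R$ is full.
\end{lem}
\begin{proof}
If $a \in A$ is non-constant then $\hat a \circ \nabla g \in A'$. This
has leading form $\hat a \circ \nabla \hat g$, since $\nabla \hat g$
is dominant. Likewise if $b \in A'$ is non-constant then $\hat b \circ
\nabla \hat f$ is the leading form of an element of $A$. So the
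forms~(\ref{iterates}) for $\hat f$ and $\hat g$ are all leading forms
of elements of $A$, and Proposition~\ref{prop:indep} applies. The
argument for $A'$ is symmetric.
\end{proof}

For the rest of this section $R$ is generated by a set $S \subset \OO$
of polynomials, and by the operators $g(\partial)$ for $g$ in a set
$T$ of forms. Let $\Gamma$ be the group of invertible affine maps
$\sigma(x) = Jx + c$ such that $\sigma^* : u \mapsto u \circ \sigma$
commutes with $R$. By the chain rule this condition says that
\begin{equation}
\label{gamma}
f \circ \sigma = f \ \text{ for all } f \in S, \qquad
g(J^T \xi) = g(\xi) \ \text{ for all } g \in T.
\end{equation}
Let $L$ be the field of fractions of $A$.

\begin{prop}
\label{prop:galois}
If $R$ is full then $\Gamma$ is finite and $L = \C(x)^\Gamma$.
\end{prop}
\begin{proof}
The extension $\C(x)/L$ is finite, and $\Gamma$ acts faithfully on
$\C(x)$ fixing $L$. So it suffices to show that every $L$-embedding of
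$\C(x)$ in its algebraic closure $\Omega$ comes from $\Gamma$.

Let $H \subset \GL_n(\C)$ be the group defined by the equations $\hat
b(J^T \xi) = \hat b(\xi)$ for all non-zero $b \in A'$. It acts
faithfully on $\C(\xi)$ and fixes a subfield of finite index, so it is
finite. By the Nullstellensatz its equations have no further solutions
in $\GL_n(\Omega)$.

Now let $x_i \mapsto y_i$ be an $L$-embedding. Extend the $\partial_j$
to $\Omega$ and put $J = (\partial_j y_i)_{i,j}$. For $a \in A$ we have
$a(y) = a(x)$, and so
\[ J^T (\nabla a)(y) = (\nabla a)(x). \]
Choose $a_1, \ldots, a_n \in A$ algebraically independent. The
vectors $(\nabla a_i)(x)$ are a basis for $\Omega^n$. Hence so are the
$(\nabla a_i)(y)$, and $J$ is invertible. By Lemma~\ref{lem:comm} our
embedding also fixes $\hat b \circ \nabla a$, so that
\[ \hat b \big( (\nabla a)(y) \big) = \hat b \big( (\nabla a)(x) \big)
   = \hat b \big( J^T (\nabla a)(y) \big). \]
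Taking $a = \sum t_i a_i$ gives an identity for all $t \in \C^n$, and
hence for all $t \in \Omega^n$. Thus $\hat b(J^T \xi) = \hat b(\xi)$,
and it follows that $J \in H$. The entries of $y - Jx$ are then killed
by every $\partial_j$, and so belong to $\C$. The affine map $x
\mapsto y$ satisfies~(\ref{gamma}), since $S \subset A$ and the
elements of $T \subset A'$ are forms.
\end{proof}

The next proof starts from an algebraic version of the description of
commutants by local inverses in \cite{DSZ}, \cite{HZ}.

\begin{prop}
\label{prop:commutant}
If $R$ is full then every linear map $E : \OO \to \OO$ commuting with
$R$ is a linear combination of the $\sigma^*$ for $\sigma \in \Gamma$.
\end{prop}
\begin{proof}
Since $E$ is $A$-linear it extends to an $L$-linear endomorphism of
$\OO \otimes_A L = \C(x)$. By Proposition~\ref{prop:galois} and Galois
theory, $E = \sum_{\sigma \in \Gamma} c_\sigma \sigma^*$ for some
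$c_\sigma \in \C(x)$. For $P \in R$ and $u \in \OO$ we therefore have
\[ \textstyle\sum_\sigma [P, c_\sigma] (u \circ \sigma) = 0. \]
A general point has $|\Gamma|$ distinct images under $\Gamma$, and we
may prescribe the Taylor expansions of $u$ at these images
independently, to any finite order. Hence $[P,c_\sigma]=0$ for each
$\sigma$. Taking $P = b(\partial)$ and passing to symbols gives
\[ \textstyle\sum_j (\partial \hat b/\partial \xi_j)(\xi) \,
   \partial_j c_\sigma = 0 \]
for all non-constant $b \in A'$. There are $n$ such forms $\hat b$
with non-zero Jacobian determinant. So $c_\sigma$ is constant.
\end{proof}

\section{Invariants and covariants}
\label{sec:inv}

We now use the inner product to pass from fields to rings, and so
complete the proof of Theorem~\ref{mainthm}. Orthogonal projection is
used for a similar purpose in \cite{MR1}.

\begin{prop}
\label{prop:unitary}
Let $S$ be a set of forms such that $R(S)$ is full. Then the
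conclusions of Theorem~\ref{mainthm} hold. Moreover every graded
$R(S)$-submodule of $\OO$ is stable under multiplication by $\OO^G$.
\end{prop}
\begin{proof}
We apply Section~\ref{sec:full} with $R = R(S)$ and $T = \{ \bar f : f
\in S\}$. If $x \mapsto Jx+c$ belongs to $\Gamma$ then so does $x
\mapsto Jx$, as we see by taking leading forms in~(\ref{gamma}). Since
$\Gamma$ is finite it contains no non-trivial translation, and so
$c=0$. Condition~(\ref{gamma}) now says that both $J$ and its
conjugate transpose $J^\dagger$ fix each element of $S$. It follows
that $G \subset \Gamma$, and that $J^\dagger J \in \Gamma$ for all $J
\in \Gamma$. A positive definite matrix of finite order is the
identity. So $\Gamma = G$, and Proposition~\ref{prop:commutant} proves
(ii).

Let $M \subset \OO$ be a graded $R$-submodule. Then $\OO = M \oplus
M^\perp$, and $M^\perp$ is a submodule because $R$ is closed under
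taking adjoints. By (ii) the projection onto $M$ is given by an
element $\pi$ of the group algebra $\C G$. In particular $M = \pi \OO$
is stable under multiplication by $\OO^G$. Taking $M = R \cdot 1$
gives $\OO^G \subset R \cdot 1 \subset B(S) \subset \OO^G$, which
proves (i).

For (iii) we use the decomposition $\OO = \bigoplus_Y Y^* \otimes (\OO
\otimes Y)^G$, where $G$ acts on the first factors and $R$ on the
second. Let $N$ be a non-zero graded submodule of $(\OO \otimes Y)^G$.
Then $Y^* \otimes N = \pi \OO$ for some $\pi \in \C G$, and so $Y^*
\otimes N = \pi(Y^*) \otimes (\OO \otimes Y)^G$. This forces $N = (\OO
\otimes Y)^G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $f \in S$ be mild. Since $\pol(\bar f) = \pol(f)$, the pair $(f,
\bar f)$ satisfies~(\ref{ineq}). So $R(S)$ is full by
Lemma~\ref{lem:full}, and Proposition~\ref{prop:unitary} applies.
\end{proof}

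We also obtain an exact criterion for~(\ref{bicycle}). It is the
unitary counterpart of the result from \cite{MR2} quoted in the
introduction.

\begin{thm}
\label{thm:criterion}
For a set of forms $S$ the following are equivalent.
\begin{enumerate}
\item $G(S)$ is finite and $B(S) = \OO^{G(S)}$.
\item $B(S)$ has transcendence degree $n$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (i) implies (ii). Conversely let $S'$ be the set of all forms
in $B(S)$. They span $B(S)$, and so if (ii) holds then $R(S')$ is
full. Since $B(S') = B(S)$ and $G(S') = G(S)$, we conclude by
Proposition~\ref{prop:unitary}.
\end{proof}

\section{Examples}
\label{sec:ex}

\begin{example}
A quartic threefold with isolated singularities is mild if $\mu < 54$.
This includes the Burkhardt quartic, which has $45$ nodes. For quartic
surfaces the condition is $\mu < 18$, and this includes the Kummer
quartics. In each case Theorem~\ref{mainthm} applies in every system
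of co-ordinates.
\end{example}

\begin{example}
Let $f = x_1^{d-1} x_2 + x_3^d + \ldots + x_n^d$ with $d \ge 3$. A
general fibre of $\nabla f$ has $(d-1)^{n-1}$ points, and so $\pol(f)
= (d-1)^{n-2}$. This form is fixed by $(x_1,x_2) \mapsto (t x_1,
t^{1-d} x_2)$ for all $t$ with $|t|=1$. Thus for every $n$ and $d$ the
finiteness of $G$ in Theorem~\ref{mainthm} fails if we allow equality
in the definition of mild.
\end{example}

\begin{example}
The theorem does not extend to non-singular quadrics, even when $G(S)$
is finite. This can be seen from Radeschi's Clifford foliations
\cite{Ra}. There are real symmetric $16 \times 16$ matrices $P_1,
\ldots, P_9$ with $P_i P_j + P_j P_i = 2 \delta_{ij} I$, and they
generate the full matrix algebra. Put $P_0 = I$ and let $S$ consist of
the ten quadrics $x^T P_i x$. An element of $G(S)$ is real orthogonal
and commutes with the $P_i$, so $G(S) = \{\pm 1\}$. On the other hand
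$P_i P_j P_k + P_k P_j P_i$ always lies in the span of $P_0, \ldots,
P_9$. It follows by the chain rule that $\C[S]$ is stable under $f^*$
for each $f \in S$. So $B(S) = \C[S]$ has transcendence degree at most
$10$.
\end{example}

\section{Invariant differential operators}
\label{sec:weyl}

Let $G \subset \GL_n(\C)$ be finite. Levasseur and Stafford
\cite[Theorem 5]{LS}, extending work of Wallach \cite{Wa}, proved that
$\DD^G$ is generated by all the invariant polynomials together with
all the invariant operators with constant coefficients. Knop \cite{Kn}
generalised this by classifying the subalgebras whose associated
graded ring is cofinite. Plesken and Robertz \cite{PR} gave
experimental evidence that enlarging $\OO^G$ to $\DD^G$ can reduce the
number of generators needed. We show that one generator of each kind
is always enough.

\begin{defn}
Let $f$ and $g$ be non-singular forms of degrees $d,e \ge 2$, with
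$(d,e) \ne (2,2)$. The pair $(f,g)$ is {\em transverse} if there is no
$y \ne 0$ with $f(y) = 0$ and $\nabla g(\nabla f(y)) \in \C y$.
\end{defn}

\begin{lem}
\label{lem:nullcone}
If $(f,g)$ is transverse then $f(x)$, $g(\xi)$ and their iterated
Poisson brackets have no common zero in $\C^{2n}$ other than the
origin.
\end{lem}
\begin{proof}
Let $N$ be the set of common zeros. Each bracket is homogeneous in $x$
and in $\xi$, so if $(x,\xi) \in N$ then $(x,0) \in N$. The span of
the brackets is stable under the locally nilpotent derivations $\{f,
\cdot\}$ and $\{g, \cdot\}$. Hence $N$ is stable under their flows
\[ (x,\xi) \mapsto (x, \xi + t \nabla f(x)) \quad \text{ and } \quad
   (x,\xi) \mapsto (x + t \nabla g(\xi), \xi). \]
Let $F = \nabla g \circ \nabla f$, of degree $m \ge 2$. It follows
that the cone $Z = \{ x : (x,0) \in N\}$ is stable under $x \mapsto x
+ t F(x)$ for all $t \in \C$. So is each irreducible component $Z_1$
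of $Z$, since the image of $\C \times Z_1$ is irreducible and contains
$Z_1$.

Suppose $s = \dim Z_1 \ge 1$, and put $\Phi(x) = x + F(x)$. As $F$
vanishes only at the origin, $\Phi$ extends to the morphism $(w : x)
\mapsto (w^m : w^{m-1} x + F(x))$ of $\PP^n$. This pulls back the
hyperplane class to $m$ times itself. So $\Phi : Z_1 \to Z_1$ is
finite of degree $m^s$, and its fibre over $0$ has length at least
$m^s \ge 2$. The origin contributes only $1$ to this length, since the
derivative of $\Phi$ there is the identity. There is therefore a
non-zero $y \in Z_1$ with $F(y) = -y$. Since $f$ vanishes on $Z$ this
contradicts transversality.

Thus $Z = \{0\}$. If $(x,\xi) \in N$ then both $x$ and $x + \nabla
g(\xi)$ lie in $Z$. Hence $x=0$ and $\nabla g(\xi) = 0$, and so
$\xi=0$.
\end{proof}

\begin{lem}
\label{lem:denom}
Let $R$, $A$ and $\Gamma$ be as in Proposition~\ref{prop:galois}, with
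$R$ full. For each $P \in \DD^\Gamma$ there are non-zero $a, a' \in A$
with $aP \in R$ and $Pa' \in R$.
\end{lem}
\begin{proof}
Taking the commutator with $a \in A$ is locally nilpotent on $R$. So
for $Q \in R$ we have $a^k Q \in Ra$ and $Q a^k \in aR$ when $k$ is
large. It follows that $LR = RL$, and that this is a ring of
differential operators with rational coefficients. We must show that
it contains $\DD^\Gamma$.

Choose $b_1, \ldots, b_n \in A'$ with algebraically independent
leading forms. The gradients of the elements of $A$ span $\C(x)^n$, so
there exists $a \in A$ such that the matrix $(\partial \hat
b_i/\partial \xi_j)(\nabla a)$ is invertible over $\C(x)$. By
Lemma~\ref{lem:comm} there are operators $\delta_i + u_i \in R$, where
$u_i \in \OO$ and $\delta_1, \ldots, \delta_n$ are a basis for the
derivations of $\C(x)$. These operators commute with $\Gamma$.
Applying them to $1$ shows that $u_i \in \C(x)^\Gamma = L$. So the
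$\delta_i$ are $\Gamma$-invariant and belong to $LR$. Each $P \in \DD$
is uniquely of the form $\sum c_\alpha \delta_1^{\alpha_1} \cdots
\delta_n^{\alpha_n}$ with $c_\alpha \in \C(x)$. If $P$ is invariant
then so are the $c_\alpha$, and hence $P \in LR$.
\end{proof}

\begin{thm}
\label{thm:weyl}
Let $f$ be a polynomial and $g$ a form such that $(\hat f, g)$ is
transverse. Then $f$ and $g(\partial)$ generate $\DD^\Gamma$, where
$\Gamma$ is the finite group defined by~(\ref{gamma}) with $S = \{f\}$
and $T = \{g\}$.
\end{thm}
\begin{proof}
Let $R \subset \DD^\Gamma$ be the algebra they generate. It is full by
Lemma~\ref{lem:full}, since $\pol(\hat f)\pol(g) = m^{n-1}$ and $m \ge
2$. We filter $\DD$ by total degree in the $x_i$ and $\partial_i$. The
associated graded ring of $R$ contains $\hat f(x)$, $g(\xi)$ and their
iterated Poisson brackets. By Lemma~\ref{lem:nullcone} the ring
$\C[x,\xi]$ is a finite module over it. Hence $\DD$, and so also its
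direct summand $\DD^\Gamma$, is finitely generated both as a left and
as a right $R$-module.

We finish as in \cite{LS}. Applying Lemma~\ref{lem:denom} to finite
sets of generators gives non-zero $a,a' \in A$ with $a \DD^\Gamma
\subset R$ and $\DD^\Gamma a' \subset R$. Then $R$ contains the
non-zero two-sided ideal $\DD^\Gamma a' a \DD^\Gamma$ of $\DD^\Gamma$.
In characteristic $0$, the fixed ring of a simple ring under a finite
group of outer automorphisms is simple \cite[Corollary 2.6]{Mo}. This
applies to $\DD$, whose only units are the scalars. So $R =
\DD^\Gamma$.
\end{proof}

\begin{rem}
Transversality cannot be omitted. Let $n=2$ and $f = g = x_1 x_2
(x_1+x_2)$. Then $f$ and $g(\partial)$ both kill the class of $1$ in
the non-zero module $\DD/(\DD \partial_1 + \DD x_2)$. So the algebra
they generate has a one-dimensional representation, and is not simple.
\end{rem}

\begin{thm}
\label{thm:two}
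For every finite group $G \subset \GL_n(\C)$ the algebra $\DD^G$ is
generated by one polynomial and one operator with constant
coefficients.
\end{thm}
\begin{proof}
Let $d = 3|G|$, and let $W$ and $W'$ be the spaces of forms of degree
$d$ invariant under $G$ and under its transpose. Taking norms of
linear forms shows that they have no base points. By Bertini's theorem
general members $f_0 \in W$ and $g \in W'$ are non-singular. We claim
that a general pair is transverse.

For $y, \eta \ne 0$ put $U_y = \{ \nabla h(y) : h \in W \}$ and
$U'_\eta = \{ \nabla h(\eta) : h \in W'\}$. The evaluation map $\C^n
\to W^*$ is finite, and so is generically an immersion on each
subvariety. Its derivative at $y$ has rank $\dim U_y$. Hence the
points $[y] \in \PP^{n-1}$ with $\dim U_y = r$ form a set of dimension
at most $r-1$. By Euler's identity and the absence of base points, $y
\cdot \eta = 0$ is a non-trivial condition on $\eta \in U_y$. The same
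remarks apply to $W'$. So the pairs $([y],[\eta])$ with
\[ y \cdot \eta = 0, \quad \eta \in U_y, \quad y \in U'_\eta, \quad
   \dim U_y = r, \quad \dim U'_\eta = r' \]
form a set of dimension at most $\min(2r-3,2r'-3) \le r+r'-3$. If a
pair of non-singular forms $(f_0,g)$ is not transverse then $\nabla
f_0(y) \in \C \eta$ and $\nabla g(\eta) \in \C y$ for some such
$([y],[\eta])$. For fixed $([y],[\eta])$ these conditions have
codimension $r+r'-2$ in $W \times W'$. This proves the claim.

Fix a transverse pair $(f_0,g)$, and let $\Gamma_0 \supset G$ be its
finite group. By Noether's bound $\OO^G$ is generated in degrees at
most $|G|$. So a general invariant polynomial $u$ of degree at most
$|G|$ is not fixed by any element of $\Gamma_0 \setminus G$. Put $f =
f_0 + u$, and suppose $x \mapsto Jx+c$ satisfies~(\ref{gamma}) for $f$
and $g$. The terms of degree $d$ show that $J \in \Gamma_0$. The terms
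of degree $d-1 > |G|$ show that $\sum c_i \partial_i f_0 = 0$, and so
$c=0$. Then $J$ fixes $u$ and so belongs to $G$. Thus
Theorem~\ref{thm:weyl} applies with $\Gamma = G$.
\end{proof}

\section{Reducing subspaces}
\label{sec:red}

For $\nu > 0$ let $\HH_\nu$ be the Hilbert space of holomorphic
functions on the unit ball in $\C^n$ with reproducing kernel $(1 -
\langle z,w \rangle)^{-\nu}$. The values $\nu = 1, n, n+1$ give the
Drury--Arveson, Hardy and Bergman spaces. Multiplication by a
polynomial $f$ is a bounded operator $M_f$ on $\HH_\nu$. Its {\em
reducing subspaces} are the closed subspaces stable under both $M_f$
and its Hilbert space adjoint $M_f^\dagger$.

On Bergman spaces these have been described for finite Blaschke
products in one variable \cite{DSZ}, and jointly for $n$ independent
multipliers in $n$ variables \cite{HZ}. The results we know for a
single multiplier in several variables concern special symbols, such
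as $\alpha z^k + \beta w^l$ on the bidisc \cite{DH}, \cite{WDH}.

\begin{thm}
\label{thm:red}
Let $f$ be a mild form, $G = G(\{f\})$ and $\nu > 0$. The bounded
operators on $\HH_\nu$ commuting with $M_f$ and $M_f^\dagger$ are the
linear combinations of elements of $G$. In particular the reducing
subspaces of $M_f$ are the images of the self-adjoint idempotents in
$\C G$.
\end{thm}
\begin{proof}
The elements of $G$ act unitarily and commute with $M_f$, so they also
commute with $M_f^\dagger$. For the converse let $d = \deg f$, and let
$\OO_k$ be the space of forms of degree $k$. These spaces are mutually
orthogonal. On $\OO_k$ the inner product is the Fischer product
divided by $\nu(\nu+1) \cdots (\nu+k-1)$. So $M_f^\dagger$ and $f^*$
both vanish on $\OO_k$ for $k<d$, while for $k \ge d$ and $u \in
\OO_k$ we have
\begin{equation}
\label{adjoint}
f^* u = c(k) M_f^\dagger u, \qquad
c(k) = (\nu + k-1)(\nu+k-2) \cdots (\nu+k-d).
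\end{equation}

Let $E$ commute with $M_f$ and $M_f^\dagger$. Define $E_j : \OO \to
\OO$ by sending $u \in \OO_k$ to the part of $Eu$ of degree $k+j$.
Each $E_j$ commutes with $M_f$ and $M_f^\dagger$. By~(\ref{adjoint})
the map $E_0$ commutes with $f^*$, and so lies in $\C G$ by
Theorem~\ref{mainthm}(ii). It remains to show that $E_j=0$ for $j \ne
0$. Replacing $E$ by its adjoint if necessary, we may assume $j>0$.

For $u \in \OO$ there is a polynomial $P_u(s) \in \OO[s]$ such that
$f^*(f^s u) = f^{s-d} P_u(s)$ for all $s \in \C$, on any ball where a
logarithm of $f$ has been chosen. Let $u \in \OO_k$ and $v = E_j u$.
Applying $E_j M_f^\dagger = M_f^\dagger E_j$ to $f^s u$ gives
\[ c(k+j+sd) \, E_j(P_u(s)) = c(k+sd) \, P_v(s) \]
for all integers $s \ge d$, and hence for all $s \in \C$. We choose
$s$ so that $k+j+sd = 1-\nu$. Since $c(1-\nu) = 0$ and $c(1-\nu-j) \ne
0$, we find that $P_v(s)=0$. Thus for every form $v$ in $M =
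E_j(\OO)$,
\begin{equation}
\label{killed}
f^*(f^s v) = 0 \quad \text{ when } \quad sd + \deg v = 1 - \nu.
\end{equation}

The subspace $M$ is graded and stable under $f$ and $f^*$. By
Proposition~\ref{prop:unitary} it is stable under multiplication by
$\OO^G$. Suppose it contains a non-zero form $v$, and take $s$ as
in~(\ref{killed}). Let $W$ be the algebra of functions $h/f^l$ with $l
\ge 0$ and $h \in \OO_{ld}^G$. By~(\ref{killed}) we have $f^*(w^i f^s
v) = 0$ for all $w \in W$ and $i \ge 0$. So the $d$-fold commutator of
$f^*$ with $w$ kills $f^s v$, and by~(\ref{kfold}) this means that
$\bar f(\nabla w) = 0$. Now $W$ has transcendence degree $n-1$ and its
elements are homogeneous of degree $0$. So at a general point $x$
their gradients fill the hyperplane $\{ \xi : x \cdot \xi = 0\}$.
Since $n \ge 2$ it follows that $\bar f$ vanishes on infinitely many
hyperplanes, which is impossible. Hence $M=0$.
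\end{proof}

\section{The Adler cubics}
\label{sec:adler}

Let $q>3$ be an odd prime power and $\chi$ the quadratic character of
$\F_q$. The Weil representation is a unitary representation of
$\SL_2(\F_q)$ on the functions $\Psi : \F_q \to \C$. For a non-trivial
additive character $\psi$, the upper unipotent matrices act by
multiplying $\Psi(a)$ by $\psi(t a^2)$, and
$(\begin{smallmatrix} 0 & 1 \\ -1 & 0 \end{smallmatrix})$ acts by a
multiple of a Fourier transform. The functions with $\Psi(-a) =
\chi(-1) \Psi(a)$ form an irreducible subrepresentation $V$ of
dimension $n = (q + \chi(-1))/2$.

The invariant $3$-tensor on $V$ was found by Adler; see \cite{A2}, and
also \cite{IR} for the case $q=19$. We construct it in a way suited to
studying its singularities. All non-degenerate ternary quadratic forms
over $\F_q$ are similar. So we may identify $\F_q^3$ with the space of
binary quadratic forms in such a way that $v \cdot v = \sum v_i^2$ is
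a multiple of the discriminant. The non-zero isotropic vectors are
then the $t \ell^2$, with $t \in \F_q^\times$ and $\ell$ a non-zero
linear form. We put $\theta(t \ell^2) = \chi(t)$, and $\theta = 0$
elsewhere. The {\em Adler cubic} is the form on $V$ given by
\[ \Theta(\Psi) = \textstyle\sum_{a,b,c \in \F_q}
   \theta(a,b,c) \Psi(a) \Psi(b) \Psi(c). \]
We assume from now on that $q \equiv 1$ or $3 \pmod 8$, equivalently
that $\chi(-2)=1$. (Otherwise the tensor is alternating.)

\begin{lem}
\label{lem:theta}
The cubic $\Theta$ is invariant under $\SL_2(\F_q)$. Its summands are
unchanged by permutations and sign changes of $(a,b,c)$.
\end{lem}
\begin{proof}
There is a constant $\kappa \in \F_q^\times$ such that $\ell^2 \cdot w
= \kappa \, w(-\ell_2,\ell_1)$ for every binary quadratic form $w$.
Let $\epsilon$ be a non-square. Then for any non-trivial $\psi$,
\[ \textstyle\sum_v \theta(v) \psi(v \cdot w) = \frac12 \sum_{u \in \F_q^2}
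   \big( \psi(\kappa w(u)) - \psi(\epsilon \kappa w(u)) \big). \]
This vanishes if $w$ has rank $0$ or $2$, since $w$ and $\epsilon w$
are then equivalent. If $w = t \ell^2$ it is a constant times
$\chi(t)$. So the Fourier transform of $\theta$ is a multiple of
$\theta$. Since $\theta$ is supported on isotropic vectors, it follows
that $\SL_2(\F_q)$ preserves $\Theta$ up to scalars. These scalars are
trivial because the group is perfect.

If $v$ and $v'$ are linearly independent isotropic vectors then
$\theta(v) \theta(v') = \chi(\kappa \, v \cdot v')$. So the reflection
$\rho$ in a non-isotropic vector $e$ multiplies $\theta$ by a constant
sign. Taking $v \cdot e \ne 0$ and $v' = \rho(v)$ we have $v \cdot v'
= -2 (v \cdot e)^2/(e \cdot e)$, and so this sign is $\chi(-2 \kappa \,
e \cdot e)$. The product of the three co-ordinate reflections is $-1$,
which multiplies $\theta$ by $\chi(-1)$. Hence $\chi(2\kappa)=1$. Thus
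a sign change multiplies $\theta$ by $\chi(-1)$, and a transposition
multiplies it by $\chi(-2)=1$.
\end{proof}

\begin{lem}
\label{lem:nodes}
If $q \equiv 3 \pmod 8$ then $\Theta$ is non-singular. If $q \equiv 1
\pmod 8$ then $\Theta \ne 0$ and its only singularities are ordinary
nodes.
\end{lem}
\begin{proof}
We use the co-ordinates $x_a = \Psi(a)$, where $a$ runs over
representatives for $I = \F_q^\times/\{\pm 1\}$, together with $x_0 =
\Psi(0)$ if $q \equiv 1 \pmod 8$. Let $\gamma^2 = -2$, and if $q
\equiv 1 \pmod 8$ let $\iota^2 = -1$. We group the non-zero isotropic
triples into orbits under signed permutations. The orbit of
$(a,a,\gamma a)$ has size $24$, or $8$ in characteristic $3$. The
orbit of $(0,a,\iota a)$ has size $24$. All other orbits have size
$48$. So by Lemma~\ref{lem:theta} the form $f = \Theta/8$ has integer
coefficients, and
\[ f \equiv \textstyle\sum_{a \in I} x_a^2 x_{\gamma a}
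   + x_0 \sum_{\{a, \iota a\} \subset I} x_a x_{\iota a} \pmod 2. \]
Hence for $a \in I$ we have
\begin{equation}
\label{partials}
\partial f/\partial x_{\gamma a} \equiv x_a^2 + x_0 x_{\iota \gamma a}
\pmod 2.
\end{equation}
In both formulae the terms involving $x_0$ are omitted if $q \equiv 3
\pmod 8$.

Let $X \subset \PP^{n-1}_\Z$ be the scheme defined by the partial
derivatives $\partial f/\partial x_a$ for $a \in I$. If $q \equiv 3
\pmod 8$ then its fibre at $2$ is empty. Since $X$ is proper over
$\Z$, its generic fibre is also empty. If $q \equiv 1 \pmod 8$ then
the fibre at $2$ lies in the chart $x_0=1$, where the Jacobian matrix
of~(\ref{partials}) is a permutation matrix. So the support of
$\Omega_{X/\Z}$ misses this fibre, and by properness it misses the
generic fibre. Therefore $X_\C$ is finite and reduced. So is its
closed subscheme defined by all the partial derivatives of $f$. This
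means that each singular point is a node.
\end{proof}

\begin{thm}
\label{thm:adler}
Let $q>3$ be a prime power with $q \equiv 1$ or $3 \pmod 8$. Then the
conclusions of Theorem~\ref{mainthm}, and in particular the Bicycle
Conjecture, hold for every set of forms on $V$ containing $\Theta$.
\end{thm}
\begin{proof}
If $q \equiv 3 \pmod 8$ then $\Theta$ is mild by
Lemma~\ref{lem:nodes}. Suppose $q \equiv 1 \pmod 8$ and $q \ge 17$, so
that $n$ is odd and $n \ge 9$. By Varchenko's bound \cite{Va} a nodal
cubic in $\PP^{n-1}$ has at most $\binom{n}{(n-1)/2}$ nodes. This is
less than $2^{n-2}$, since $126 < 128$ and $2^{-n} \binom{n}{(n-1)/2}$
decreases as $n$ runs through the odd integers. So $\Theta$ is mild by
Lemma~\ref{lem:mild}.

It remains to treat $q=9$, where we check directly that $R(\{\Theta\})$
is full. The group acts through $\PSL_2(\F_9) \cong A_6$, and we may
identify $V$ unitarily with the hyperplane $\sum x_i = 0$ in $\C^6$.
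Up to scalars the only invariant cubic is the Segre cubic $f = \frac13
\sum x_i^3$. Its gradient is the orthogonal projection to $V$ of
$x^2$, where vectors are multiplied co-ordinatewise. Since $f$ is real,
Lemma~\ref{lem:comm} shows that both $A$ and $A'$ contain the forms
$I_k = f \circ (\nabla f)^k$, of degrees $3 \cdot 2^k$. They also
contain the coefficient $I'$ of $t$ in $f \circ \nabla(I_0 + t I_2)$,
which has degree $15$.

Let $z = (0,1,\zeta,\zeta^2,\zeta^3,\zeta^4)$ where $\zeta$ is a
primitive fifth root of unity. For $j$ prime to $5$ we have $\nabla
f(z^j) = z^{2j}$. The derivative of $\nabla f$ at $z^j$ is invertible,
since if $v \in V$ and $z^j v$ has all co-ordinates equal then $v=0$.
It follows that $\nabla I_k(z) \ne 0$ for all $k$. Let $\tau$ be the
$5$-cycle with $\tau z = \zeta z$. Its eigenvalues on $V$ are simple,
and the gradient at $z$ of an invariant of degree $N$ lies in its
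$\zeta^{N-1}$-eigenspace. So $\nabla I_0(z) = z^2$ and $\nabla I_2(z)
= c z$ with $c \ne 0$. Then $I'(z) = c \sum z_i^5 \ne 0$, and so
$\nabla I'(z) \ne 0$ by Euler's identity. The degrees $3,6,12,24,15$
of $I_0,I_1,I_2,I_3,I'$ are distinct mod~$5$. Their gradients at $z$
are therefore linearly independent. So $R(\{\Theta\})$ is full, as is
any algebra containing it, and Proposition~\ref{prop:unitary} applies.
\end{proof}

\begin{example}
For $q=11$ the Adler cubic is, up to scaling and a signed permutation
of the variables, the Klein cubic
\[ f = x_1^2 x_2 + x_2^2 x_3 + x_3^2 x_4 + x_4^2 x_5 + x_5^2 x_1. \]
Its projective automorphism group is $\PSL_2(\F_{11})$ by \cite{A1}.
So $G(\{f\})$ is the product of this group and the cube roots of
unity. The words in $f$ and $f^*$, applied to $1$, therefore span all
invariants of $\PSL_2(\F_{11})$ of degree divisible by $3$. The
Hessian $h$ of $f$ is an invariant of degree $5$, so $G(\{f,h\}) =
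\PSL_2(\F_{11})$. Thus the words in $f$, $h$, $f^*$ and $h^*$ span the
whole ring of invariants.
\end{example}

\end{document}
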